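# A sharp validity criterion for Jarzynski's equality with deterministic and noisy protocols

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartmann, Schütte and Zhang proved Jarzynski's equality for diffusions driven by a noisy Markov protocol, under Lipschitz and growth conditions. We prove it for continuous semimartingale protocols, conditionally on the protocol, under a tail condition on the equilibrium measures. The dynamics need only carry no equilibrium flux through infinity, which is automatic for Langevin dynamics. For deterministic protocols in dimension at least two, we compute the largest possible violation of the equality: it is the maximal solution of a scalar ODE. This gives a necessary and sufficient condition for the equality to hold for all such dynamics. The critical tails of the force are exponential for protocols of finite variation and Gaussian for noisy protocols.

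## 1. Previous results

We take the inverse temperature to be 1. The main theorem of Hartmann, Schütte and Zhang [HSZ, Theorem 1] extends Jarzynski's equality [J] to
$$\mathbb E\big[\varphi(X_t,\lambda_t)e^{-W_t}\big]=\mathbb E\big[e^{F(\lambda_0)-F(\lambda_t)}\mu^{\lambda_t}(\varphi(\cdot,\lambda_t))\big].\tag{1}$$
Here $X$ is a possibly irreversible diffusion, and the protocol solves $d\lambda=f(\lambda,t)\,dt+\sqrt{2\epsilon}\,\alpha(\lambda,t)\,dB'$ with independent noise. They assume ergodicity for frozen $\lambda$, and "appropriate Lipschitz and growth conditions" that give unique strong solutions.

The other closely related results are as follows.

- Ge and Jiang [GJ] treat deterministic protocols and bounded, uniformly elliptic coefficients. They also impose decay conditions on the unknown Feynman–Kac solution.
- Chetrite and Gawędzki [CG] derive the equality by comparison with a reversed diffusion. The recent extension to jump diffusions [FMDZ] assumes that the Girsanov densities are true martingales.
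- Murashita, Funo and Ueda [MFU] observe that such identities fail by the probability of reversed paths that have no forward counterpart.
- In the sampling literature the equality is used for general annealing paths [GTC, Theorem 1]. Theorem 3 below shows that some hypothesis on the path is needed.

To my knowledge, no sharp condition in terms of the equilibrium measures was known, even for deterministic protocols. Theorems 1–3 provide such conditions.

Several ideas come from elsewhere. Osgood arguments of the type used here appear for transport equations with unbounded divergence [CJMO]. The function $\omega_t$ below is an infinitesimal thermomajorization curve [HO]. Theorem 3(b) uses Büttiker's ratchet mechanism [B].

## 2. Setting and results

Let $V,b,\sigma$ be smooth functions of $(x,\ell)\in\mathbb R^n\times\mathbb R^d$. Put $a=\sigma\sigma^T$ and $L=b\cdot\nabla+a:\nabla^2$. On a parameter set $\Lambda\subset\mathbb R^d$, assume that $Z(\ell)=\int e^{-V(x,\ell)}dx$ is finite and continuous, and that $L^*e^{-V}=0$. Set
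$$F=-\log Z,\qquad \mu^\ell=Z^{-1}e^{-V}dx,\qquad J=b+a\nabla V-\nabla\cdot a .$$
Then
$$L=e^V\operatorname{div}(e^{-V}a\nabla\,\cdot\,)+J\cdot\nabla,\qquad \operatorname{div}(e^{-V}J)=0 .$$
Let $\hat L$ be $L$ with $J$ replaced by $-J$. Its drift is $\hat b=b-2J$.

A *protocol* is a continuous $\Lambda$-valued process $(\lambda_t)_{t\le T}$ with deterministic $\lambda_0$, adapted to a filtration $(\mathcal G_t)$. A subscript $t$ means evaluation at $\lambda_t$, as in $V_t,Z_t,\mu_t$. Let $X_0\sim\mu_0$, a Brownian motion $B$, and $\mathcal G=\mathcal G_T$ be independent. Solve
$$dX=b_t(X)\,dt+\sqrt2\,\sigma_t(X)\,dB$$
up to the explosion time $\zeta$. For $t<\zeta$ the work is
$$W_t=V_t(X_t)-V_0(X_0)-\int_0^t\nabla V_s(X_s)\cdot dX_s-\int_0^t(a_s:\nabla^2V_s)(X_s)\,ds .$$
For semimartingale protocols, Itô's formula gives $W_t=\int_0^t\nabla_\ell V\circ d\lambda$, which is the work of [HSZ]. We study the statement
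$$\mathbb E\big[\varphi(X_t,\lambda_t)e^{-W_t}1_{t<\zeta}\mid\mathcal G\big]=e^{F_0-F_t}\mu_t(\varphi(\cdot,\lambda_t))\tag{JE}$$
for all $t\le T$ and bounded Borel $\varphi$. Taking expectations gives (1).

### Closed dynamics

For a cutoff function $\chi$ put
$$e_t(\chi)=\mu_t\big(|\sigma_t^T\nabla\chi|^2+|\partial_t\chi+J_t\cdot\nabla\chi|\big).$$
Call the dynamics *closed* if there are deterministic $\chi_j\in C_c^\infty([0,T]\times\mathbb R^n;[0,1])$ such that $\chi_j\to1$ pointwise and $\int_0^Te_t(\chi_j)\,dt\to0$ in probability. This excludes leaks that are present without any driving, such as $\dot x=e^{V(x)}$ on the line.

Let $\chi^R(x)=\chi^1(x/R)$ be a standard cutoff, equal to 1 for $|x|\le R$ and to 0 for $|x|\ge2R$. The following dynamics are closed.

- Any dynamics with $\int_0^T\mu_t\big(\frac{|\sigma|^2}{1+|x|^2}+\frac{|J|}{1+|x|}\big)dt<\infty$ a.s. Use $\chi^j$ and dominated convergence. This includes overdamped Langevin dynamics with any potential.
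- Underdamped Langevin dynamics with any potential: $V=U(q,\ell)+|p|^2/2$, $J=(p,-\nabla_qU)$, $\sigma$ constant. Use $\chi^j(q)\chi^{R_j}(p)$ with $R_j=j(1+\sup_{|q|,|\ell|\le2j}|\nabla_qU|)$.

### Results

Write a semimartingale protocol as $d\lambda=f\,dA+dM$ with $d\langle M\rangle=2\Sigma\,dA$. Here $M$ is a local martingale, and $A$ is adapted, continuous and strictly increasing. Define
$$r_t(x)=\big(-f_t\cdot\nabla_\ell V-\Sigma_t:\nabla_\ell^2V+\nabla_\ell V\cdot\Sigma_t\nabla_\ell V\big)(x,\lambda_t).$$
For a smooth deterministic protocol with $A_t=t$, $-r_t$ is the power supplied to the system. In [HSZ], $A_t=t$ and $\Sigma=\epsilon\alpha\alpha^T$.

**Theorem 1 (validity).** Let the dynamics be closed and let $\lambda$ be a continuous semimartingale. Each of the following conditions implies (JE). In (a) and (b), $\Gamma>0$ is a progressive process with $\int_0^T\Gamma\,dA<\infty$ a.s.

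(a) $\mu_t(g\,r_t^+)\le\Gamma_t\,\Omega(\mu_t(g))$ for all Borel $0\le g\le1$. Here $\Omega$ is continuous, concave and increasing on $[0,1]$, with $\Omega(0)=0$ and $\int_0^1dm/\Omega(m)=\infty$.

(b) $\mu_t(\exp(r_t^+/\Gamma_t))\le2$.

(c) $\lambda$ has finite variation, and on each compact subset of $\Lambda$, $\mu^\ell(e^{\delta|\nabla_\ell V|})$ is bounded for some $\delta>0$.

(d) On each compact subset of $\Lambda$, $\mu^\ell(e^{\delta(|\nabla_\ell V|^2+|\nabla_\ell^2V|)})$ is bounded for some $\delta>0$.

(e) $\lambda_t=t\in[0,1]$ and $V=(1-\ell)U_0+\ell U_1$, where $e^{-U_0}$ and $e^{-U_1}$ are integrable.

No Lipschitz bound, ellipticity, ergodicity or non-explosion is assumed. The protocol need not be Markov or have any moments.

For the next theorem assume $Z\equiv1$. When $F$ is smooth, this is achieved by replacing $V$ with $V-F$, which turns $W$ into $W-\Delta F$. Assume also that $A_t=t$ and that $\|r_t\|:=\mathbb E\mu_t(|r_t|)$ is integrable on $[0,T]$. Define
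$$\omega_t(m)=\sup\{\mathbb E\mu_t(g\,r_t):\ 0\le g\le1,\ \mathbb E\mu_t(g)=m\},$$
where $g$ may depend on $x$ and on the protocol. Equivalently, $\omega_t(m)$ is the integral over $[0,m]$ of the decreasing rearrangement of $r_t$. Let $m^*:[0,T]\to[0,1]$ be the **maximal** solution of
$$\dot m=\omega_t(m),\qquad m(0)=0 .$$
It depends only on the potential and the protocol.

**Theorem 2 (the exact worst case).**

(a) Every closed dynamics satisfies
$$1-m^*(T)\le\mathbb E[e^{-W_T}1_{T<\zeta}]\le1 .$$

(b) Let $n\ge2$ and $\lambda_t=t$; any smooth deterministic protocol can be written this way. Then for every such $V$,
$$\inf_{\text{closed dynamics}}\mathbb E[e^{-W_T}1_{T<\zeta}]=1-m^*(T).$$
Hence (JE) holds for all closed dynamics if and only if $m^*\equiv0$. The infimum can be restricted to dynamics with $\sigma=\varepsilon(x)I$, $0<\varepsilon\le1$, and $J_t$ compactly supported for each $t$.

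For a rigid trap moving at constant velocity, $\omega$ does not depend on $t$. The criterion is then $\int_0^{1/2}dm/\omega(m)=\infty$.

**Theorem 3 (the exponents in Theorem 1(c) and (d) are optimal).** In both examples below, $n=T=1$, $J=0$ and $1/3\le a\le3$. Every frozen dynamics is ergodic, and $X$ does not explode.

(a) For each $\gamma\in(0,1)$ there is a smooth $V(x,t)$ with $\sup_t\mu_t(e^{|\partial_tV|^\gamma})<\infty$, such that $dX=-\partial_xV\,dt+\sqrt2\,dB$ gives $\mathbb Ee^{-W_1}<e^{F_0-F_1}$.

(b) For each $\gamma\in(0,2)$ there is a system with $\Lambda=\mathbb R^2$, constant $F$, and
$$\sup_\ell\mu^\ell\Big(e^{(|\nabla_\ell V|^2+|\nabla_\ell^2V|)^{\gamma/2}}\Big)<\infty,$$
for which (JE) holds for every protocol of finite variation, but $\mathbb Ee^{-W_1}<1$ for the protocol $\lambda_t=(\sqrt2B'_t,t)$.

So well-posedness and frozen ergodicity alone do not imply (1), and noise in the protocol can by itself destroy it. These examples are not Lipschitz uniformly in $\ell$, so they do not contradict [HSZ] read with uniform bounds. I do not claim that the bound in Theorem 2(a) is exact for noisy protocols or for $n=1$.

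## 3. The defect is an explosion probability

This section localizes the time reversal of [CG], in the spirit of [MFU].

Fix a continuous protocol path. The *reversed process* $\hat X$ starts from $x$ at time $t$ and runs towards time 0, so that $u\mapsto\hat X_{t-u}$ has generator $\hat L_{t-u}$. Let $h_t(x)$ be the probability that it stays bounded on $[0,t]$. Put
$$\nu_t=e^{-V_t}dx,\qquad D_t=\mu_t(1-h_t).$$

We use the Feynman–Kac theorem in the following form [K, §2.9]. Suppose the drift, $\sigma$, the potential term and the data are bounded and continuous together with all their $x$-derivatives. Then the Feynman–Kac expectation is a $C^{1,2}$ solution of the Kolmogorov equation. Ellipticity is not needed.

**Lemma 1.** For a closed ball $K$, times $s<t$ and bounded Borel $\varphi,\psi$,
$$\int\psi(x)\,\mathbb E_{s,x}\big[\varphi(X_t)e^{W_s-W_t};X_{[s,t]}\subset K\big]\,d\nu_s=\int\varphi(x)\,\hat{\mathbb E}_{t,x}\big[\psi(\hat X_s);\hat X_{[s,t]}\subset K\big]\,d\nu_t .$$

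*Proof.* It suffices to take $\varphi,\psi\in C_c^\infty$. Multiply $\hat b,\sigma,V$ by a cutoff equal to 1 near $K$, and redefine $b=2\nabla\cdot a-2a\nabla V-\hat b$. Nothing changes near $K$, so neither side changes. With $q=\hat L^*1$ we have
$$\hat L^*\phi=L\phi+2a\nabla V\cdot\nabla\phi+q\phi .$$
Near $K$, $\hat L^*\phi=e^{-V}L(e^V\phi)$, so $q=LV+|\sigma^T\nabla V|^2$ there.

Let $dN=N(q\,du+\sqrt2\,\nabla V\cdot\sigma\,dB)$ with $N_s=1$. On paths that stay in $K$, the definition of $W$ gives
$$e^{-V_t(X_t)}N_t=e^{-V_s(X_s)}e^{W_s-W_t}.\tag{2}$$

Take a smooth $\kappa\ge0$ with zero set $K$, constant near infinity. Define
$$p^k(u,x)=\hat{\mathbb E}_{u,x}\Big[\psi(\hat X_s)e^{-k\int_s^u\kappa(\hat X)}\Big],\qquad v^k(u,x)=\mathbb E_{u,x}\Big[(\varphi e^{-V_t})(X_t)\frac{N_t}{N_u}e^{-k\int_u^t\kappa(X)}\Big].$$
By Feynman–Kac, combined with Girsanov's theorem for $v^k$,
$$\partial_up^k=(\hat L-k\kappa)p^k,\qquad-\partial_uv^k=(\hat L^*-k\kappa)v^k .$$
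Points outside the support of the coefficients do not move, so $v^k$ has compact support. Hence $\int p^kv^k\,dx$ is constant in $u$. Equate its values at $s$ and $t$, let $k\to\infty$, and use (2). ∎

Now condition on $\mathcal G$, take $s=0$ and $\psi=1$, and let $K\uparrow\mathbb R^n$. For every continuous protocol we obtain
$$\mathbb E\big[\varphi(X_t,\lambda_t)e^{-W_t}1_{t<\zeta}\mid\mathcal G\big]=e^{F_0-F_t}\mu_t\big(\varphi(\cdot,\lambda_t)h_t\big).\tag{3}$$
Thus **(JE) holds if and only if $D_t=0$ a.s. for each $t$.**

In particular, (JE) holds for every continuous protocol if $\hat b$ and $\sigma$ grow at most linearly, locally uniformly in $\ell$. Our task is to control $D$ without such bounds.

## 4. Proofs of Theorems 1 and 2(a)

The key estimate says that a closed dynamics cannot create defect. The defect can grow only through changes in the equilibrium weight of the places where it already sits.

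**Lemma 2.** Let the dynamics be closed and $\lambda$ a semimartingale. Let $S\le S'\le T$ be $(\mathcal G_t)$-stopping times. Suppose $Z_t\le\bar Z$ on $[0,S']$ for a constant $\bar Z$, and $\mathbb E\int_0^{S'}\nu_u(r_u^+)\,dA_u<\infty$. Then
$$\mathbb E[Z_{S'}D_{S'}]-\mathbb E[Z_SD_S]\le\mathbb E\int_S^{S'}\nu_u\big((1-h_u)r_u\big)\,dA_u .$$

*Proof.* Fix a cutoff $\chi=\chi_j$ and a closed ball $K$ whose interior contains the spatial support of $\chi$. Let $z=1-p^k$, with $p^k$ as in Lemma 1 for $s=0$ and $\psi=1$.

Then $z$ is $C^{1,2}$, $0\le z\le1$, and $\partial_tz=\hat L_tz$ on $K$. It is adapted, because $z_t$ depends only on $\lambda|_{[0,t]}$. Moreover $z\to1-h$ pointwise as $k\to\infty$ and then $K\uparrow\mathbb R^n$.

For $0<\eta<1$ put $\Phi(z)=(1-\eta)z+\eta z^2$ and $g=\chi^2\Phi(z)$, so that $0\le g\le1$. Integration by parts gives
$$\begin{aligned}\nu_t(\partial_tg)={}&\nu_t\big(2\chi\Phi\,(\partial_t\chi+J\cdot\nabla\chi)\big)\\&-\nu_t\big(\chi^2\Phi''|\sigma^T\nabla z|^2+2\chi\Phi'\,\sigma^T\nabla z\cdot\sigma^T\nabla\chi\big).\end{aligned}$$
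Complete the square and use $(\Phi')^2/\Phi''\le2/\eta$. For $t\le S'$ this yields
$$\nu_t(\partial_tg)\le2\bar Z\,e_t(\chi)/\eta .$$

Since $g$ has compact support, Itô's formula and the stochastic Fubini theorem give
$$d\,\nu_t(g_t)=\nu_t(\partial_tg_t)\,dt+\nu_t(g_tr_t)\,dA_t-\nu_t(g_t\nabla_\ell V)\cdot dM_t.\tag{4}$$
Let $\theta=\inf\{t:\int_0^te_u(\chi)\,du\ge\varepsilon\}$ and $Y_t=\nu_t(g_t)$. Localize the local martingale, take expectations, and remove the localization:
$$\mathbb EY_{S'\wedge\theta}-\mathbb EY_{S\wedge\theta}\le\frac{2\bar Z\varepsilon}{\eta}+\mathbb E\int_{S\wedge\theta}^{S'\wedge\theta}\nu_u(g_ur_u)\,dA_u .$$
Here we used bounded convergence on the left, dominated convergence for $r^+$, and Fatou's lemma for $r^-$.

The same three facts justify the successive limits $k\to\infty$, $K\uparrow\mathbb R^n$, $j\to\infty$, $\varepsilon\to0$ and $\eta\to0$. In the third limit, closedness gives $\mathbb P(\theta\le T)\to0$. ∎

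### Proof of Theorem 1

(a) Fix $t$ and $N>0$. Define
$$\tau=t\wedge\inf\{u:|F_u-F_0|\ge N\},\qquad C_u=\int_0^u\Gamma\,dA,\qquad S_v=\tau\wedge\inf\{u:C_u\ge v\}.$$
The hypothesis with $g=1$ shows that Lemma 2 applies to $0\le S_v$. Let $y(v)=\mathbb ED_{S_v}$. Since $D_0=0$, a change of variable and Jensen's inequality give
$$y(v)\le e^{2N}\,\mathbb E\int_0^{S_v}\Omega(D_u)\,dC_u\le e^{2N}\int_0^v\Omega(y(w))\,dw .$$
Since $\int_0^1dm/\Omega=\infty$, Osgood's lemma gives $y\equiv0$. Almost surely $S_v=t$ for all large integers $N$ and $v$. So $D_t=0$ a.s.

(b) Let $m=\mu_t(g)>0$. Jensen's inequality for the probability measure $g\mu_t/m$ gives $\mu_t(gr_t^+)\le\Gamma_t\,m\log(2/m)$. Apply (a) with $\Omega(m)=m\log(e/m)$.

(c), (d) Choose $A$ so that $f$ and $\Sigma$ are bounded, with $\Sigma=0$ in case (c). Each protocol path has compact range. Hence $\Gamma_t=\inf\{c\ge1:\mu_t(e^{r_t^+/c})\le2\}$ is bounded along each path, and (b) applies.

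(e) Here $r=U_0-U_1$. Fix $t_1<1$. For $t\le t_1$, the quantity $\mu_t(e^{(1-t_1)r})=Z(t+1-t_1)/Z(t)$ is bounded, so $D_{t_1}=0$ by (b). Also
$$\int_0^1\nu_t(r^+)\,dt=\int(e^{-U_1}-e^{-U_0})^+dx<\infty .$$
Lemma 2 therefore gives $Z_1D_1\le\int_{t_1}^1\nu_t(r^+)\,dt$, which tends to 0 as $t_1\uparrow1$. ∎

### Proof of Theorem 2(a)

Apply (4) with $g=\chi^R$, take expectations, and let $R\to\infty$. This shows that $\mathbb E\mu_t(r_t)=0$ for a.e. $t$. For such $t$, the function $\omega_t$ is continuous and concave, vanishes at 0 and 1, and satisfies $0\le\omega_t\le\|r_t\|$.

By Carathéodory's theorem, the ODE has a solution $m_\varepsilon$ with $m_\varepsilon(0)=\varepsilon$, and it takes values in $[\varepsilon,1]$. By concavity,
$$\omega_t(y)-\omega_t(m)\le\varepsilon^{-1}\|r_t\|(y-m)\qquad(\varepsilon\le m\le y\le1).$$

Let $y:[0,T]\to[0,1]$ be measurable, with $y(0)\le\varepsilon$ and
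$$y(t)-y(s)\le\int_s^t\omega_u(y(u))\,du\qquad(s<t).\tag{5}$$
Put $\Delta=y-m_\varepsilon$. If $\Delta(t)>0$, apply (5) from times $s$ with $\Delta(s)\le0$ that approach $\sup\{s<t:\Delta(s)\le0\}$. This gives
$$\Delta^+(t)\le\varepsilon^{-1}\int_0^t\|r_u\|\Delta^+(u)\,du .$$
So $y\le m_\varepsilon$ by Gronwall's lemma.

This comparison shows that $m_\varepsilon$ decreases as $\varepsilon\downarrow0$, and that its limit is the maximal solution $m^*$. By Lemma 2, $y(t)=\mathbb ED_t$ satisfies (5). Hence $\mathbb ED_T\le m^*(T)$, and (3) finishes the proof. ∎

## 5. Proof of Theorem 2(b)

Write $\rho_t=e^{-V_t}$, so that $\dot\rho=r\rho\in L^1([0,T]\times\mathbb R^n)$. We construct a current $J$ that carries reversed trajectories of total probability almost $m^*(T)$ to infinity.

### Step 1: rearranging at a fixed time

Let $\mu=\rho\,dx$ be a probability measure with smooth positive density. Let $O\subset\mathbb R^n$ be open and connected, with $n\ge2$. Let $\mathcal D(O)$ be the group of time-one maps of smooth fields $v$ with compact support in $O\times(0,1)$ and $\operatorname{div}(\rho v)=0$. These maps preserve $\mu$. The next lemma is a simple relative of the approximation results in [BG].

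**Lemma 3.** For Borel sets $G,H\subset O$,
$$\alpha:=\sup_{\Phi\in\mathcal D(O)}\mu(\Phi G\cap H)=\min(\mu(G),\mu(H)).$$

*Proof.* Let $w$ be the element of least norm in the closed convex hull of $\{1_{\Phi G}\}$ in $L^2(O,\mu)$. It is unique, hence invariant under $\mathcal D(O)$. Therefore $\int w\,v\cdot\nabla\phi\,d\mu=0$ for all $\phi\in C_c^\infty(O)$ and all autonomous fields $v\in C_c^\infty(O)$ with $\operatorname{div}(\rho v)=0$.

Take $\rho v=\partial_j\psi\,e_i-\partial_i\psi\,e_j$, where $j\ne i$ and $\psi\in C_c^\infty(O)$ equals $x_j$ near $\operatorname{supp}\phi$. We obtain $\int w\,\partial_i\phi\,dx=0$. So $w$ is the constant $\mu(G)/\mu(O)$, and
$$\alpha\ge\mu(G)\mu(H).\tag{6}$$

Given $\eta>0$, choose $\Phi$ such that $C=\Phi G\cap H$ has $\mu(C)>\alpha-\eta$. By Vitali's covering theorem, there is a finite union $K$ of disjoint closed balls in $O$ with $\mu(K\triangle C)<\eta$.

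The set $O\setminus K$ is connected, and maps in $\mathcal D(O\setminus K)$ fix $K$ pointwise. Apply (6) in $O\setminus K$ to $\Phi G\setminus K$ and $H\setminus K$, and compose with $\Phi$:
$$\alpha\ge\alpha-2\eta+(\mu(G)-\alpha-\eta)^+(\mu(H)-\alpha-\eta)^+ .$$
Let $\eta\to0$. ∎

### Step 2: steering backwards in time

Let $s<t$ and $G,H\subset O$. Write $(t,G)\to(s,H)$ *in $O$* if for every $\eta>0$ there is a smooth field $J$ such that:

- $J$ has compact support in $O\times(s,t)$, and $\operatorname{div}(\rho_uJ_u)=0$;
- the flow $\Phi$ of $\dot x=J_u(x)$ from time $t$ back to time $s$ satisfies $\mu_t(G\setminus\Phi^{-1}H)<\eta$.

This relation is transitive: choose the first flow, and then use $\Phi_*\mu_t\ll\mu_s$ to choose the second. Moreover,
$$\mu_\tau(G)\le\mu_\tau(H)\text{ for some }\tau\in[s,t]\quad\Longrightarrow\quad(t,G)\to(s,H).\tag{7}$$

To prove (7), apply Lemma 3 to $\mu_\tau$. Since $\mu_t\ll\mu_\tau$, we get $\Phi$ with $\mu_t(G\setminus\Phi^{-1}H)<\eta$. Let $v$ generate $\Phi^{-1}$. On a window $[u_0,u_0+\theta]\subset[s,t]$ containing $\tau$, put
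$$J_u=\theta^{-1}(\rho_\tau/\rho_u)\,v\big(\cdot,(u-u_0)/\theta\big).$$
As $\theta\to0$, the backward flows converge to $\Phi$ in $C^1$. Approximating $1_H$ in $L^1_{\rm loc}$ by continuous functions shows that the strict inequality persists for small $\theta$.

**Lemma 4.** Let $m>0$ be absolutely continuous on $[s,t]$, and let $c\ge0$. Let $g_u(x)\in[0,1]$ be jointly measurable and vanish off $O$. Suppose that for a.e. $u$,
$$\mu_u(g_u)=m(u),\qquad\int g_u\dot\rho_u\,dx\ge\dot m(u)-c\,m(u).$$
Let $G,H\subset O$ satisfy $\mu_s(H)=\theta m(s)$ and $\mu_t(G)<\theta e^{-c(t-s)}m(t)$, where $0<\theta<1$. Then $(t,G)\to(s,H)$ in $O$.

*Proof.* Divide $[s,t]$ into $N$ equal intervals $I_j=[u_j,u_{j+1}]$. Let $\bar g_j$ and $d_j$ be the time averages of $g$ and $\dot\rho$ over $I_j$. Put $\alpha_j=\mu_{u_j}(\bar g_j)$ and $\beta_j=\mu_{u_{j+1}}(\bar g_j)$. As $N\to\infty$:

- $\alpha_j-m(u)\to0$ uniformly in $j$ and $u\in I_j$.
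- $|\beta_j-\alpha_j|\le\int_{I_j}\|\dot\rho_u\|_{L^1}du$. So $\sum_j|\beta_j-\alpha_j|$ is bounded and $\sum_j|\beta_j-\alpha_j|^2\to0$.
- $\beta_j-\alpha_j=\int_{I_j}\int g_ud_j\,dx\,du$, and the step function $(d_j)$ converges to $\dot\rho$ in $L^1$.

Consequently the errors
$$\varepsilon_j=\Big|\log\frac{\beta_j}{\alpha_j}-\int_{I_j}\frac1{m(u)}\int g_u\dot\rho_u\,dx\,du\Big|$$
satisfy $\sum_j\varepsilon_j\to0$. Define
$$y_j=\theta\,m(u_j)\exp\Big(-c(u_j-s)-\sum_{i<j}\varepsilon_i\Big).$$
The hypothesis gives $y_j\beta_j/\alpha_j\ge y_{j+1}$. For large $N$ we also have $y_j\le\alpha_j$ for all $j<N$, and $y_N\ge\mu_t(G)$.

By Lyapunov's convexity theorem, a $[0,1]$-valued function can be replaced by an indicator without changing its integrals against finitely many finite non-atomic measures. Apply this on $O$ to $(y_j/\alpha_j)\bar g_j$. We get sets $G_j\subset O$ with
$$\mu_{u_j}(G_j)=y_j,\qquad\mu_{u_{j+1}}(G_j)\ge y_{j+1}.$$
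Cut $[s,t]$ at the midpoints of the $I_j$. Apply (7) along the chain $G,G_{N-1},\dots,G_0,H$, with $\tau=u_N,\dots,u_0$, and use transitivity. ∎

### Step 3: moving to infinity

Write $m=m^*$, which is nondecreasing. If $m(T)=0$, the claim follows from part (a). Otherwise let $t_0=\max\{t:m(t)=0\}$ and fix $\delta>0$.

For $u>t_0$ let $g_u$ be the maximizer for $\omega_u(m(u))$ that equals 1 above the relevant quantile of $r_u$, equals 0 below it, and is constant on the level set. It is jointly measurable, $\mu_u(g_u)=m(u)$, and $\int g_u\dot\rho_u=\dot m(u)$ a.e.

Put $O_0=\mathbb R^n$ and $c_0=0$. For $k\ge1$ put
$$O_k=\{|x|>k\},\qquad R_k=\{k<|x|<k+1\},\qquad c_k=2\sup_{u\le T,\ |x|\le k+1}|r_u(x)| .$$
Choose $T=s_0>s_1>\cdots\downarrow t_0$ such that, for $k\ge1$,
$$m(s_k)<\min_{u\le T}\mu_u(R_k),\qquad c_k(s_k-t_0)<\delta2^{-k-1}.$$

For $k\ge1$ and $u\in[s_{k+1},s_k]$, replace $g_u$ by
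$$g_u1_{O_k}+\frac{\mu_u(g_u1_{O_k^c})}{\mu_u((1-g_u)1_{R_k})}\,(1-g_u)1_{R_k}.$$
The ratio lies in $[0,1]$ because $m(u)<\mu_u(R_k)$. The new function takes values in $[0,1]$, vanishes off $O_k$, and still has mass $m(u)$. We moved mass at most $m(u)$ within $\{|x|\le k+1\}$, so its integral against $\dot\rho_u$ is at least $\dot m-c_km$.

Choose open sets $G_k\subset O_k$ with $\mu_{s_k}(G_k)=e^{-\delta2^{-k}}m(s_k)$. Lemma 4 gives
$$(s_k,G_k)\to(s_{k+1},G_{k+1})\quad\text{in }O_k,\qquad k\ge0.\tag{8}$$

### Step 4: assembling the dynamics

Start $\hat X$ from $\mu_T$. For a closed ball $K$ let $M(K)=\exp(T\sup_{[0,T]\times K}|r|)$. By Lemma 1, **every** dynamics satisfies
$$\hat{\mathbb P}\big(\hat X_s\in\cdot\,,\ \hat X_{[s,T]}\subset K\big)\le M(K)\,\mu_s.\tag{9}$$

Start with any closed ball $K_0$. Given $K_k$, make the following choices.

1. By (8), choose a field $J^k$ and a compact $C_k\subset G_k$ such that the backward flow maps $C_k$ into $G_{k+1}$, and $M(K_k)\,\mu_{s_k}(G_k\setminus C_k)<\delta2^{-k}$.
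2. Let $N_k\subset O_k$ be a compact neighbourhood of the trajectories from $C_k$. Let $K_{k+1}$ be a closed ball containing $K_k\cup N_k$.
3. Choose $\eta_k>0$ with the following property. If $J=J^k$ on $[s_{k+1},s_k]$ and $\sigma=\varepsilon(x)I$ with $\|\varepsilon\|_{C^1(N_k)}\le\eta_k$, then the reversed process started anywhere in $C_k$ at time $s_k$ stays in $N_k$ and lies in $G_{k+1}$ at time $s_{k+1}$, with probability at least $1-\delta2^{-k}$.

The third choice is possible by the Gronwall and Doob inequalities, because $G_{k+1}$ is open and $\hat b=-J-\varepsilon^2\nabla V+\nabla\varepsilon^2$.

Each compact set meets only finitely many $O_k$. So $J=\sum_kJ^k$ is smooth. For the same reason, a partition of unity with small positive coefficients gives a smooth $0<\varepsilon\le1$ satisfying all the bounds in item 3. This defines the dynamics.

Say that stage $k$ succeeds if $\hat X_{s_k}\in C_k$ and the event in item 3 occurs. By (9) and the Markov property, the probability that $\hat X_T\in G_0$ and the first failure is at stage $k$ is at most $2\delta2^{-k}$. If all stages succeed, then $|\hat X_{s_k}|>k$ for all $k\ge1$. Therefore
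$$D_T\ge e^{-\delta}m^*(T)-4\delta.\tag{10}$$

It remains to check closedness. Given $R$, pick $k\ge2R$, and then $R'\ge R$ such that $J^0,\dots,J^k$ are supported in $\{|x|<R'\}$. Let $\chi=\chi^R$ before $s_{k+1}$ and $\chi=\chi^{R'}$ after $s_k$. In between, take a convex combination of the two with a smooth monotone weight. Then $J\cdot\nabla\chi=0$, and
$$\int_0^Te_t(\chi)\,dt\le CR^{-2}+\sup_t\mu_t(|x|>R).$$
The right side tends to 0 by Dini's theorem, so the dynamics is closed.

Since $\delta$ is arbitrary, (3), (10) and part (a) prove Theorem 2(b). ∎

## 6. Proof of Theorem 3

Both examples use the following observation.

**Trapping.** Let $Q$ be an Itô process with $Q_0\le0$. Suppose that its drift and its squared diffusion coefficient are at most $C$ whenever $0<Q<1$. Then $(Q^+)^3$ has drift at most $6C$ until $Q$ reaches 1. Hence $Q$ reaches 1 before time $t_1$ with probability at most $6Ct_1$. By localization, this also holds if $Q$ is defined only up to an explosion time.

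In both examples the frozen dynamics are ergodic. Indeed, the speed measure $e^{-V}dx$ is finite, and the scale function $\int e^V/a$ is unbounded at both ends.

### (a) A well that arrives from infinity

Choose $p\ge2$ with $\gamma(1+\frac3{2p})<1$. For $t>0$ put
$$c=t^{-p},\qquad\xi=\frac{x-c}{t^2},\qquad G=e^{-c^2/4-\xi^2/2},$$
and put $G=0$ for $t\le0$. Define
$$e^{-V(x,t)}=e^{-x^2/2}+G .$$
All derivatives of $G$ tend to 0 as $t\downarrow0$, locally uniformly in $x$. So $V$ is smooth. With $\pi=Ge^V\in[0,1]$,
$$\partial_xV=(1-\pi)x+\pi\xi/t^2 .$$
This has uniformly linear growth for $t\in[\delta,1]$, for each $\delta>0$. Since $\zeta>0$ a.s., $X$ does not explode.

*The moment bound.* We have $\partial_tV=-\pi\,\partial_t\log G$, and for $0<t\le1$,
$$|\partial_t\log G|=\Big|\frac{pc^2}{2t}-\frac{pc\,\xi}{t^3}+\frac{2\xi^2}{t}\Big|\le C(c^2+\xi^2)^{1+3/(2p)}.$$
For large $v_0$, the function $H(v)=(e^{v^\gamma}-e^{v_0^\gamma})^+$ is convex with $H(0)=0$. So $H(\pi v)\le\pi H(v)$. By the choice of $p$,
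$$\int H(|\partial_tV|)e^{-V}dx\le\int H(|\partial_t\log G|)\,G\,dx\le C\int e^{-\xi^2/8}d\xi .$$
Since $Z\ge\sqrt{2\pi}$, the moment bound follows.

*Explosion of the reversed process.* Let $Y=(\hat X-c)/(ct^2)$. For $|Y|\le1/2$ and small $t$, at $x=\hat X$ we have
$$\log(Ge^{x^2/2})=c^2\big[\tfrac12(1+t^2Y)^2-\tfrac14-\tfrac12Y^2\big]\ge0,$$
so $\pi\ge1/2$. In this region, in the reversed time $u=t_1-t$,
$$dY=\big[-\pi Yt^{-4}+O(t^{-3})\big]du+\sqrt2\,t^{p-2}dB .$$
For small $t$ the drift points towards 0 when $1/8<Y^2<1/4$. So trapping applies to $Q=8Y^2-1$.

Take $t_1$ small and start at time $t_1$ in the open set $\{Q<0\}$. With positive probability $|Y|<1/2$ for all $t\in(0,t_1]$, and then $\hat X_t\ge c/2\to\infty$. By ellipticity, the reversed process started at time 1 lies in this open set at time $t_1$ with positive probability. So $D_1>0$, and (3) proves (a).

### (b) A rigid trap shaken by Brownian motion

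Choose $p>2$ with $\gamma(p-1)<p$. Put
$$\Theta(y)=(1+y^2)^{p/2},\qquad U=\Theta+8\cos\Theta,\qquad a_0=\frac{2+\sin\Theta}{2-\sin\Theta}.$$
For a function $a(y)$ define
$$\mathcal A_a\phi=(1+a)\phi''+(a'-aU')\phi' .$$
Then $\mathcal A_{a_0}\phi=e^{\Xi}\big(e^{-\Xi}(1+a_0)\phi'\big)'$, where $\Xi$ is even and
$$\Xi'=\frac{a_0U'}{1+a_0}=\tfrac14(2+\sin\Theta)(1-8\sin\Theta)\,\Theta' .$$
The periodic factor has mean $-1/2$. So $\Xi=-\Theta/2+O(1)$, although $U=\Theta+O(1)$. Define
$$\phi(y)=\int_{|y|}^\infty\frac{e^{\Xi(z)}}{1+a_0(z)}\int_0^ze^{-\Xi(w)}dw\,dz .$$
The integrand is smooth and odd in $z$, and comparable to $z^{1-p}$ as $z\to\infty$. Therefore $\phi$ is smooth and positive, and
$$\phi\asymp(1+|y|)^{2-p},\qquad|\phi'|\le C\phi,\qquad\mathcal A_{a_0}\phi=-1 .$$

Take a smooth $\vartheta:\mathbb R\to[0,1]$ equal to 1 on $(-\infty,2]$ and to 0 on $[3,\infty)$. Put
$$\tilde a(y,t)=1+\vartheta\big(t/\phi(y)\big)\,(a_0(y)-1).$$
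The system is
$$V(x,\ell)=U(x-\ell_1),\qquad\sigma(x,\ell)^2=\tilde a(x-\ell_1,\ell_2),\qquad J=0 .$$
It is closed, and $F$ is constant.

*Moments.* We have $(U')^2+|U''|\le C(1+|y|)^{2p-2}$. This gives the stated moment bound and also $\int e^{|U'|-U}dy<\infty$. By Theorem 1(c), (JE) holds for every protocol of finite variation.

*No forward explosion.* Now let $\lambda_t=(\sqrt2B'_t,t)$. The process $Y=X-\sqrt2B'$ has generator $\mathcal A_{\tilde a(\cdot,t)}$. For $t\ge\delta>0$, this equals $2\partial^2-U'\partial$ outside a fixed compact set. So $|\int_0^ye^{U/2}|$, smoothed near 0, tends to infinity and has bounded image under the generator for $t\in[\delta,1]$. Since $\zeta>0$ a.s., $X$ does not explode.

*Explosion of the reversed process.* The reversed increments of $B'$ are Brownian. After averaging over the protocol, $\hat Y=\hat X-\sqrt2B'$ is therefore a diffusion with generator $\mathcal A_{\tilde a(\cdot,t)}$, run with $t$ decreasing and started from $Z^{-1}e^{-U}dy$.

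Let $Q=2\phi(\hat Y)/t-1$. When $0<Q<1$ we have $t/2<\phi<t$, so $\tilde a=a_0$ near the current point. There the drift of $Q$ is $2(\phi-t)/t^2\le0$. Its squared diffusion coefficient is $8(1+a_0)(\phi')^2/t^2$, which is bounded.

By trapping, if $Q<0$ at a small time $t_1$, then with positive probability $Q$ never reaches 1. On that event $\hat Y$ either explodes before time 0 or satisfies $\phi(\hat Y_t)<t\to0$. In both cases it is unbounded. As in (a), ellipticity gives $\mathbb ED_1>0$. By (3), $\mathbb Ee^{-W_1}=1-\mathbb ED_1<1$. ∎
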